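\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\noindent{\bf Proof:}}{\medskip}
\newcommand{\qed}{\unskip\nobreak\hfill$\square$}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ODS}{\mathsf{ODS}}
\newcommand{\CHS}{\mathsf{CHS}}
\newcommand{\ZCHS}{\mathsf{ZCHS}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\AND}{\;\&\;}

\begin{document}

\title{A short proof of the computable Stone dualities\\ for effective quasi-Polish categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

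\begin{abstract}
We give a short proof of de Brecht's two computable Stone dualities, which relate the effective quasi-Polish categories of overt discrete spaces and of zero-dimensional compact Hausdorff spaces to the algebras of the monad $X\mapsto 2^{2^X}$. A single argument covers both dualities, and it rests only on extending two-valued continuous maps from closed subsets.

We also recover the corresponding dualities for Boolean algebra objects, and the computable isomorphism between the two kinds of algebras.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the computable Stone dualities of M.~de~Brecht \cite{dB26}. They concern the category $\ODS$ of overt discrete quasi-Polish spaces and the category $\ZCHS$ of zero-dimensional compact Hausdorff quasi-Polish spaces, presented so that objects and morphisms are themselves points of effective quasi-Polish spaces. The contravariant functor $X\mapsto 2^X$ exchanges the two categories, so $X\mapsto 2^{2^X}$ is a monad on each. The main theorem of \cite{dB26} gives a computable dual equivalence between the Eilenberg-Moore category $\Alg(\ODS)$ and $\ZCHS$, and another between $\Alg(\ZCHS)$ and $\ODS$. We prove it for the same categories, functors and natural isomorphisms (Theorem~\ref{thm:main}).

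The proof in \cite{dB26} passes through Boolean algebras. It sets up a two-sorted $\lambda$-calculus with its semantics, and uses it to make each monad algebra a Boolean algebra. It shows that the Boolean homomorphisms into $2$ also preserve the monad algebra structure, and it constructs enough of them to separate points, using infinite meets and joins in the compact case. These two steps, and two further ones (sobriety, and surjectivity of the evaluation map), are each proved once for discrete spaces and once for compact spaces.

We replace all of this by one property that discrete spaces and Stone spaces share: a continuous map from a closed subset into $2$ extends to the whole space. Given an algebra $A$, one extension shows that the evaluation map $A\to 2^{\pt(A)}$ is surjective. A second extension, from the union of two closed copies of $2^A$ in $2^{2^{2^A}}$, shows that it is injective. The other half of the duality then follows from a triangle identity. All claims of computability, in both categories, come from one lemma about the shape of the defining formulas. Boolean algebras appear only after the main theorem is proved, when we show that they satisfy the same dualities and form computably isomorphic categories (Theorem~\ref{thm:boolean}).

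The injectivity argument adapts R.~Par\'e's proof, by Beck's theorem, that the contravariant powerset functor of a topos is monadic \cite{Par74}. We use an extension where that proof uses a direct image. P.~Taylor proved the analogous monadicity theorem for locally compact locales and based Abstract Stone Duality on it \cite{Tay02a,Tay02b}. The terms sober and spatial are used here, as in \cite{dB26}, in his sense. Our rules for quantifiers are the usual ones of synthetic topology \cite{Esc04,P16}. The observation that bijectivity may be proved non-constructively, because a morphism is inverted by reversing its graph, is already used in \cite{dB26}. Lemma~\ref{lem:stone} is the two-valued case of the Stone-Weierstrass theorem \cite{Sto37}, and the open ideal in Section~\ref{sec:boolean} is a standard device that we know from K.~Numakura's work \cite{Num57}. Without computability, both dualities are classical (see Section~VI.4 of \cite{J82}). Our contribution is only the shorter route to the computable statements.

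Effective forms of Stone duality for individually presented algebras and spaces were obtained by S.~Odintsov and V.~Selivanov \cite{OS89}, by M.~Harrison-Trainor, A.~Melnikov and K.M.~Ng \cite{HMN20}, and by N.~Bazhenov, M.~Harrison-Trainor and A.~Melnikov \cite{BHM23}. More recently, N.~Bazhenov, I.~Kalimullin and M.~Schwidefsky \cite{BKS26} treated a Stone-type duality for distributive $c$-posets. In the theorem considered here, one algorithm acts on all objects and morphisms, whether or not they are computable. The category $\ODS$ is also studied in \cite{dB26e}.

We take our definitions from \cite{dB26}, but use none of its results. In particular, we neither need nor reprove its intrinsic descriptions of the computable objects of these categories.

The sections are arranged as follows. Section~\ref{sec:prelim} contains the lemmas on formulas and on extensions. Sections~\ref{sec:categories}, \ref{sec:functors} and \ref{sec:monads} define the categories and functors and check that they are computable. The dualities are proved in Section~\ref{sec:duality}, and Boolean algebras are treated in Section~\ref{sec:boolean}.

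\section{Preliminaries}\label{sec:prelim}

\subsection{Effective quasi-Polish categories}

Computability is meant in the Type Two sense \cite{W00}. A space is \emph{effective quasi-Polish} if it is computably homeomorphic to the space of ideals of a c.e.\ transitive relation on $\IN$ \cite{DPS}. Examples are $\IN$ and $2^\IN$. We need two facts, which are proved in Sections~3 and~5 of \cite{dB20}.
\begin{itemize}
\item[(Q1)]
Effective quasi-Polish spaces are closed under finite products, and under the lower and upper powerspaces $\mathbf{A}(\cdot)$ and $\mathbf{K}(\cdot)$.
\item[(Q2)]
If $f,g\colon X\to Y$ are computable maps of effective quasi-Polish spaces, then $\{x\in X\mid f(x)=g(x)\}$ is effective quasi-Polish.
\end{itemize}
A category $\calC$ is \emph{effective quasi-Polish} if its objects and its morphisms form effective quasi-Polish spaces $\calC_\Obj$ and $\calC_\Mor$, with computable source, target, identity and composition maps. A functor is \emph{computable} if it is computable on both spaces. A natural transformation is \emph{computable} if its component at $X$ is computable from $X$.

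\subsection{Relations defined by formulas}

Throughout, $S$ is one of the spaces $\IN$ and $2^\IN$, and $S^*$ is the other. Put
\[\Rel_n(\IN)=\mathbf{A}(\IN^n),\qquad \Rel_n(2^\IN)=\mathbf{K}((2^\IN)^n).\]
In both cases, $\Rel_n(S)$ is an effective quasi-Polish space whose points are the closed subsets of $S^n$. Such a set is named by listing its elements if $S=\IN$, and by listing cylinders whose union is its complement if $S=2^\IN$.

For $s\in S$ and $t\in S^*$ we define a bit $t[s]\in 2=\{0,1\}$. If $S=\IN$, then $t[s]=t(s)$. If $S=2^\IN$, then $t[s]=1$ when $s$ has a prefix in the $t$-th finite set of binary strings, in a fixed effective enumeration. In both cases $t[s]$ is computable from $t$ and $s$, and every continuous map $S\to 2$ has the form $t[\cdot]$.

We consider predicates whose variables range over $\IN$, $2^\IN$ and further represented spaces of parameters. An \emph{$\IN$-predicate} is a semidecidable predicate, and a \emph{$2^\IN$-predicate} is the negation of one.

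\begin{lemma}\label{lem:formulas}
Let $\vec s$ be a tuple of $n$ variables ranging over $S$.
\begin{enumerate}
\item
Decidable predicates are $S$-predicates, and so is $R(\vec s)$, with $R\in\Rel_n(S)$ as a parameter.
\item
$S$-predicates are closed under conjunction, under $(\exists\vec s)$, and under substitution of computable functions.
\item
If $\varphi$ is an $S$-predicate and $\chi$ is an $S^*$-predicate, then $(\forall\vec s)(\varphi\Rightarrow\chi)$ is an $S^*$-predicate.
\item
If $\varphi(z,\vec s)$ is an $S$-predicate, then $z\mapsto\{\vec s\mid\varphi(z,\vec s)\}$ is a computable map into $\Rel_n(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 4 restate how relations are named. For item 4 with $S=2^\IN$, list the cylinders on which the machine for $\neg\varphi$ halts.

Semidecidable predicates are closed under conjunction, disjunction and computable substitution. They are closed under $\exists$ over $\IN$ by dovetailing. They are closed under $\forall$ over $2^\IN$ by compactness: search for a finite cover by cylinders on which the machine halts. Items 2 and 3 follow by De Morgan's laws.
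\qed
\end{proof}

\subsection{Continuous maps into $2$}

A \emph{Stone space} is a compact Hausdorff space whose points are separated by continuous maps into $2$.

\begin{lemma}\label{lem:stone}
Let $B$ be a Boolean algebra, under the pointwise operations, of continuous maps $X\to 2$ that separates the points of $X$. If $K\subseteq X$ is compact, then every continuous $g\colon K\to 2$ is the restriction of a member of $B$.
\end{lemma}
\begin{proof}
The sets $K_i=g^{-1}(i)$ are compact. For $x\in K_1$ and $y\in K_0$, choose $b_{x,y}\in B$ with value $1$ at $x$ and $0$ at $y$. For fixed $x$, some finite meet $b_x$ of the $b_{x,y}$ vanishes on $K_0$, and $b_x(x)=1$. Some finite join of the $b_x$ is then $1$ on $K_1$ and $0$ on $K_0$.
\qed
\end{proof}

\begin{corollary}\label{cor:extension}
Let $C$ be a closed subset of a discrete space or a Stone space $X$. Every continuous map $C\to 2$ extends continuously to $X$. In particular, for $x\notin C$ some continuous map $X\to 2$ is $1$ at $x$ and $0$ on $C$.
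\end{corollary}
\begin{proof}
The discrete case is trivial. For a Stone space, let $B$ in Lemma~\ref{lem:stone} consist of all continuous maps into $2$. The last claim is an extension from $C\cup\{x\}$.
\qed
\end{proof}

\section{The categories of overt discrete and compact Hausdorff spaces ($\ODS$ and $\CHS$)}\label{sec:categories}

\begin{definition}[\cite{dB26}]\label{def:categories}
The following category is called $\ODS$ when $S=\IN$, and $\CHS$ when $S=2^\IN$. Its objects are the symmetric transitive relations ${\equiv}$ in $\Rel_2(S)$. Its morphisms from $\equiv_\sigma$ to $\equiv_\tau$ are the triples $\langle G,\equiv_\sigma,\equiv_\tau\rangle$, with $G\in\Rel_2(S)$, such that for all $s,s',r,r'\in S$:
\begin{enumerate}
\item $G(s,r)\Rightarrow s\equiv_\sigma s\AND r\equiv_\tau r$,
\item $G(s,r)\AND s\equiv_\sigma s'\Rightarrow G(s',r)$,
\item $G(s,r)\AND r\equiv_\tau r'\Rightarrow G(s,r')$,
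\item $G(s,r)\AND G(s,r')\Rightarrow r\equiv_\tau r'$,
\item $s\equiv_\sigma s\Rightarrow(\exists r\in S)\,G(s,r)$.
\end{enumerate}
Morphisms are composed as relations, and the identity of $\equiv$ is $\langle\equiv,\equiv,\equiv\rangle$.
\qed
\end{definition}

\begin{lemma}\label{lem:effective}
$\ODS$ and $\CHS$ are effective quasi-Polish categories.
\end{lemma}
\begin{proof}
Symmetry, transitivity and conditions 1--5 all have the form $(\forall\vec s)(\varphi\Rightarrow\chi)$, where $\varphi$ and $\chi$ are $S$-predicates. Such a condition says that $\varphi$ and $\varphi\AND\chi$ define the same point of $\Rel_n(S)$. By Lemma~\ref{lem:formulas}, this is an equation between computable functions of the parameters, so (Q1) and (Q2) apply. The composite of $F$ and $G$ is defined by the $S$-predicate $(\exists r)(F(s,r)\AND G(r,s'))$, so it is computable. Source, target and identity are obviously computable.
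\qed
\end{proof}

An object $\equiv$ has a \emph{domain} $D=\{s\mid s\equiv s\}$, which is closed in $S$, and it presents the quotient space $X=D/{\equiv}$. We write $\bar s$ for the class of $s\in D$. The \emph{graph} of a function $f\colon X\to Y$ between two such spaces will mean the relation
\[G_f=\{(s,r)\in D_X\times D_Y\mid f(\bar s)=\bar r\}.\]

\begin{lemma}\label{lem:dictionary}
Objects of $\ODS$ present discrete spaces, and objects of $\CHS$ present compact Hausdorff spaces. Conditions 1--5 say that $G=G_f$ for a unique function $f$, and $G_f\in\Rel_2(S)$ if and only if $f$ is continuous.
\end{lemma}
\begin{proof}
The claim about conditions 1--5 is immediate, and so is the rest when $S=\IN$. Let $S=2^\IN$. The quotient of a compact Hausdorff space by a closed equivalence relation is compact Hausdorff. The relation $G_f$ is the preimage of the ordinary graph of $f$ under $D_X\times D_Y\to X\times Y$. This map is a continuous surjection of compact Hausdorff spaces, so $G_f$ is closed exactly when the ordinary graph is. By the closed graph theorem for compact Hausdorff spaces, this means that $f$ is continuous.
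\qed
\end{proof}

We therefore treat objects as spaces and morphisms as continuous maps. Computing an object or morphism always means computing its relations. Every morphism is a closed map, since its source and target are both discrete or both compact Hausdorff. Note also that a function whose graph is defined by an $S$-predicate is automatically a morphism, and is computable from the parameters of that predicate.

\begin{lemma}\label{lem:operations}
The following hold in $\ODS$ and in $\CHS$.
\begin{enumerate}
\item
Let $X$ be computable from a parameter $z$, and let $P\subseteq X$ be such that ``$s\equiv s\AND\bar s\in P$'' is an $S$-predicate of $z$ and $s$. Then the closed subspace $P$ and its inclusion into $X$ are computable from $z$. In particular, equalizers are computable.
\item
If $f\colon X\to Z$ and $m\colon Y\to Z$ are morphisms, $m$ is injective, and $f(X)\subseteq m(Y)$, then $m^{-1}\circ f$ is a morphism computable from $f$ and $m$. In particular, a bijective morphism has an inverse that is computable from it.
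\end{enumerate}
\end{lemma}
\begin{proof}
1. The relation $s\equiv s'\AND\bar s\in P$ presents $P$, and is also the graph of the inclusion. The inclusion is a closed injection, so $P$ has the subspace topology. For the equalizer of $f$ and $g$, use the predicate $(\exists r)(G_f(s,r)\AND G_g(s,r))$.

2. The graph of $m^{-1}\circ f$ is $(\exists r)(G_f(s,r)\AND G_m(s',r))$.
\qed
\end{proof}

\section{Dual contravariant functors}\label{sec:functors}

To avoid towers of exponents, we write $X^*$ for the object that \cite{dB26} calls $2^X$. If $X$ is presented by $\equiv$ on $S$, then $X^*$ is presented by the relation on $S^*$ given by
\[t\equiv^*t'\iff(\forall s,s'\in S)(s\equiv s'\Rightarrow t[s]=t'[s']).\]

\begin{lemma}\label{lem:dual}
$X^*$ is an object of the other category, computable from $X$. The rule $\bar t(\bar s)=t[s]$ identifies its points with the continuous maps $X\to 2$. Moreover, the formulas
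\[f^*(q)=q\circ f,\qquad \eta_X(x)(p)=p(x)\]
define morphisms $f^*\colon Y^*\to X^*$ and $\eta_X\colon X\to X^{**}$, computable from $f\colon X\to Y$ and from $X$, respectively.
\end{lemma}
\begin{proof}
The definition of $\equiv^*$ is an $S^*$-predicate by Lemma~\ref{lem:formulas}. It says that $t[\cdot]$ and $t'[\cdot]$ both induce maps on $X$, necessarily continuous, and that they induce the same map. Every continuous map $X\to 2$ is induced in this way, because its lift to $D$ extends to $S$ by Corollary~\ref{cor:extension}. This proves the first two claims.

Evaluation at $\bar s$ is continuous on $X^*$, because it is induced by $t\mapsto t[s]$. Hence $\eta_X$ takes values in $X^{**}$. The graphs of $f^*$ and $\eta_X$ are
\begin{eqnarray*}
G_{f^*}(t,t')&\iff& t\equiv_Y^*t\AND t'\equiv_X^*t'\AND(\forall s,r\in S)(G_f(s,r)\Rightarrow t'[s]=t[r]),\\
G_{\eta_X}(s,r)&\iff& s\equiv s\AND r\equiv^{**}r\AND(\forall t\in S^*)(t\equiv^*t\Rightarrow r[t]=t[s]).
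\end{eqnarray*}
The first is an $S^*$-predicate and the second is an $S$-predicate.
\qed
\end{proof}

Thus $(-)^*$ is a computable contravariant functor in both directions. We write $\eta_X^*$ for $(\eta_X)^*$. Evaluating at points gives
\begin{eqnarray}
f^{**}\circ\eta_X&=&\eta_Y\circ f,\label{eq:natural}\\
\eta_X^*\circ\eta_{X^*}&=&1_{X^*}.\label{eq:triangle}
\end{eqnarray}

\begin{definition}[\cite{dB26}]
$\ZCHS$ is the full subcategory of $\CHS$ whose objects satisfy, for all $s,s'\in 2^\IN$,
\begin{equation}\label{eq:zero}
s\equiv s'\iff(\forall t,t'\in\IN)(t\equiv^*t'\Rightarrow t[s]=t'[s']).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:zchs}
$\ZCHS$ is an effective quasi-Polish category. An object of $\CHS$ belongs to it if and only if it presents a Stone space.
\end{lemma}
\begin{proof}
Both sides of (\ref{eq:zero}) are $2^\IN$-predicates, so (\ref{eq:zero}) is an equation between computable functions of $\equiv$. Apply (Q2) to it for objects, and to its instances at the source and target for morphisms.

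If $s\notin D$, then both sides of (\ref{eq:zero}) are false. Indeed, by Corollary~\ref{cor:extension} some $t[\cdot]$ is $1$ at $s$ and $0$ on $D$, and then $t\equiv^*t'$ for a code $t'$ of the zero map. The case $s'\notin D$ is symmetric. For $s,s'\in D$, the right side says that $p(\bar s)=p(\bar s')$ for all $p\in X^*$. So (\ref{eq:zero}) says that $X^*$ separates the points of $X$.
\qed
\end{proof}

In particular, $\ZCHS$ is closed under the subspaces of Lemma~\ref{lem:operations}. It contains $X^*$ for each $X$ in $\ODS$, because the evaluation maps separate the points of $X^*$.

From now on, $\calC$ is one of $\ODS$ and $\ZCHS$, and $\calC^*$ is the other. Corollary~\ref{cor:extension} applies to every object of either category.

\section{Monads and algebras}\label{sec:monads}

By (\ref{eq:natural}) and (\ref{eq:triangle}), the two functors $(-)^*$ form a dual adjunction. The induced monad on $\calC$ is $(-)^{**}$, with unit $\eta_X$ and multiplication $\eta_{X^*}^*$.

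\begin{definition}
The objects of the Eilenberg-Moore category $\Alg(\calC)$ are the pairs $(A,\alpha)\in\calC_\Obj\times\calC_\Mor$ with $\alpha\colon A^{**}\to A$ and
\begin{equation}\label{eq:algebra}
\alpha\circ\eta_A=1_A,\qquad \alpha\circ\alpha^{**}=\alpha\circ\eta_{A^*}^*.
\end{equation}
Its morphisms are the triples $(h,(A,\alpha),(B,\beta))$ in which $h\colon A\to B$ is a \emph{homomorphism}, meaning that $h\circ\alpha=\beta\circ h^{**}$.
\qed
\end{definition}

This is an effective quasi-Polish category by (Q2). We first impose the equations that fix sources and targets, after which the remaining conditions are equations between total computable functions.

For an algebra $(A,\alpha)$, let $e_A\colon\pt(A)\to A^*$ be the equalizer of the maps $\alpha^*,\eta_{A^*}\colon A^*\to A^{***}$, as computed in Lemma~\ref{lem:operations}. Thus
\[\pt(A)=\{p\in A^*\mid p(\alpha(F))=F(p)\text{ for all }F\in A^{**}\}.\]

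\begin{lemma}\label{lem:functors}
\begin{enumerate}
\item
$X\mapsto(X^*,\eta_X^*)$ and $f\mapsto f^*$ define a computable contravariant functor $(-)^*\colon\calC^*\to\Alg(\calC)$.
\item
$(A,\alpha)\mapsto\pt(A)$ and $h\mapsto e_A^{-1}\circ h^*\circ e_B$ define a computable contravariant functor $\pt\colon\Alg(\calC)\to\calC^*$.
\item
For $X$ in $\calC^*$, the map $\eta_X$ takes values in $\pt(X^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Applying $(-)^*$ to (\ref{eq:natural}) gives $\eta_X^*\circ f^{***}=f^*\circ\eta_Y^*$, which is the homomorphism equation for $f^*$. Its instance $f=\eta_X$ is the second law in (\ref{eq:algebra}) for $(X^*,\eta_X^*)$. The first law is (\ref{eq:triangle}).

2. If $h\colon A\to B$ is a homomorphism, $q\in\pt(B)$ and $F\in A^{**}$, then
\[q(h(\alpha(F)))=q(\beta(h^{**}(F)))=h^{**}(F)(q)=F(q\circ h).\]
So $h^*$ maps $\pt(B)$ into $\pt(A)$. Computability follows from Lemma~\ref{lem:operations}.

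3. For $F\in X^{***}$ we have $\eta_X(x)(\eta_X^*(F))=\eta_X^*(F)(x)=F(\eta_X(x))$.
\qed
\end{proof}

\section{Computable Stone dualities}\label{sec:duality}

\subsection{Spatiality}

For an algebra $(A,\alpha)$ in $\Alg(\calC)$, define the evaluation map
\[\psi_A=e_A^*\circ\eta_A\colon A\to\pt(A)^*,\qquad \psi_A(a)(p)=p(a).\]

\begin{theorem}\label{thm:spatial}
$\psi_A$ is a bijective homomorphism.
\end{theorem}
\begin{proof}
By the definition of $\pt(A)$, the function $\psi_A(\alpha(F))$ is the restriction of $F$ to $\pt(A)$. That is,
\begin{equation}\label{eq:restriction}
\psi_A\circ\alpha=e_A^*.
\end{equation}
Evaluating at points gives $e_A=\psi_A^*\circ\eta_{\pt(A)}$. Hence $\psi_A\circ\alpha=\eta_{\pt(A)}^*\circ\psi_A^{**}$, and $\psi_A$ is a homomorphism.

Every continuous map $\pt(A)\to 2$ extends to $A^*$ by Corollary~\ref{cor:extension}. So $e_A^*$ is surjective, and by (\ref{eq:restriction}) so is $\psi_A$.

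For injectivity, assume $\psi_A(a)=\psi_A(b)$. Then $F=\eta_A(a)$ and $G=\eta_A(b)$ are maps $A^*\to 2$ that agree on $\pt(A)$. Put
\[i=\alpha^*,\quad j=\eta_{A^*}\colon A^*\to A^{***},\qquad \rho=\eta_A^*\colon A^{***}\to A^*.\]
We have $\rho\circ i=1$ by the first law in (\ref{eq:algebra}), and $\rho\circ j=1$ by (\ref{eq:triangle}). If $i(p)=j(q)$, then applying $\rho$ gives $p=q$, so $p\in\pt(A)$ and $F(p)=G(q)$. Therefore the map $F\circ\rho$ on the closed set $i(A^*)$ and the map $G\circ\rho$ on the closed set $j(A^*)$ agree where both are defined. Together they give a continuous map on $i(A^*)\cup j(A^*)$, which by Corollary~\ref{cor:extension} extends to a continuous $H\colon A^{***}\to 2$.

Now $i^*(H)=F$ and $j^*(H)=G$. The second law in (\ref{eq:algebra}) reads $\alpha\circ i^*=\alpha\circ j^*$, so
\[a=\alpha(F)=\alpha(i^*(H))=\alpha(j^*(H))=\alpha(G)=b.\]
Thus $\psi_A$ is injective.
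\qed
\end{proof}

\subsection{Sobriety}

For $X$ in $\calC^*$, Lemma~\ref{lem:functors} lets us define $\kappa_X=e_{X^*}^{-1}\circ\eta_X\colon X\to\pt(X^*)$.

\begin{lemma}\label{lem:sober}
$\kappa_X$ is bijective.
\end{lemma}
\begin{proof}
For $p\in X^*$ and $x\in X$ we have $\psi_{X^*}(p)(\kappa_X(x))=p(x)$, which says that $\kappa_X^*\circ\psi_{X^*}=1_{X^*}$. Since $\psi_{X^*}$ is bijective, so is $\kappa_X^*$.

If $\kappa_X$ missed a point, then Corollary~\ref{cor:extension} would give a nonzero continuous map $\pt(X^*)\to 2$ that vanishes on the closed image of $\kappa_X$. This contradicts the injectivity of $\kappa_X^*$. Finally, $\kappa_X$ is injective because $X^*$ separates the points of $X$.
\qed
\end{proof}

\subsection{The duality theorems}

Put $\theta_X=\kappa_X^{-1}$. This is the unique map with $\eta_X\circ\theta_X=e_{X^*}$, which is how it is defined in \cite{dB26}.

\begin{theorem}[Computable Stone dualities]\label{thm:main}
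Let $(\calC,\calC^*)$ be $(\ODS,\ZCHS)$ or $(\ZCHS,\ODS)$. Then $\Alg(\calC)$ and $\calC^*$ are effective quasi-Polish categories, the contravariant functors
\[\pt\colon\Alg(\calC)\to\calC^*,\qquad (-)^*=2^{(-)}\colon\calC^*\to\Alg(\calC)\]
are computable, and
\[\theta\colon\pt\circ 2^{(-)}\to 1_{\calC^*},\qquad \psi\colon 1_{\Alg(\calC)}\to 2^{(-)}\circ\pt\]
are computable natural isomorphisms with computable inverses. Hence $\Alg(\calC)$ and $\calC^*$ are computably dually equivalent.
\end{theorem}
\begin{proof}
The categories and functors were dealt with in Sections~\ref{sec:categories}--\ref{sec:monads}. The maps $\psi_A$ and $\kappa_X$ are computable from the algebra $A$ and from $X$, by Lemmas~\ref{lem:operations} and~\ref{lem:dual}. They are bijective by Theorem~\ref{thm:spatial} and Lemma~\ref{lem:sober}, so Lemma~\ref{lem:operations} computes their inverses. The inverse of a bijective homomorphism is a homomorphism.

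The family $\kappa$ is natural by (\ref{eq:natural}), because $\pt(f^*)$ is a restriction of $f^{**}$. Hence $\theta$ is natural. For a homomorphism $h\colon A\to B$ and $q\in\pt(B)$ we have
\[\psi_B(h(a))(q)=q(h(a))=\psi_A(a)(\pt(h)(q)),\]
so $\psi$ is natural.
\qed
\end{proof}

\section{Boolean algebras}\label{sec:boolean}

This section is not needed for Theorem~\ref{thm:main}. It shows that monad algebras can be replaced there by Boolean algebras.

\subsection{Category of Boolean algebra objects}

Fix a computable bijection $\langle\cdot,\cdot\rangle\colon S\times S\to S$ with a computable inverse. The terminal object of $\calC$ is presented by the full relation on $S$. The product $X\times Y$ is presented by
\[\langle s,r\rangle\equiv\langle s',r'\rangle\iff s\equiv_Xs'\AND r\equiv_Yr'.\]
The graphs of the projections, and of the pairing of two morphisms, are conjunctions of given relations, so they are computable. The object $X\times Y$ has the product topology, since the canonical bijection onto the topological product is continuous and closed.

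The objects of $\BA(\calC)$ are the tuples $(A,\vee,\wedge,\neg,0,1)\in\calC_\Obj\times(\calC_\Mor)^5$ that satisfy the equations of Boolean algebras. A morphism is a morphism of $\calC$ that preserves the operations, together with its source and target algebras. As for $\Alg(\calC)$, this category is effective quasi-Polish by (Q2).

For $X$ in $\calC^*$, the pointwise operations make $X^*$ an object of $\BA(\calC)$ that is computable from $X$. For example, the graph of $\wedge$ relates $\langle t_1,t_2\rangle$ to $t$ when $t_1,t_2,t$ lie in the domain of $\equiv^*$ and
\[(\forall s)\big(s\equiv s\Rightarrow t[s]=t_1[s]\wedge t_2[s]\big).\]
For $A$ in $\BA(\calC)$, let $\pt(A)\subseteq A^*$ be the set of continuous Boolean homomorphisms $A\to 2$, with inclusion $e_A$. The map $\bar t$ preserves $\wedge$ when
\[(\forall s_1,s_2,s)\big(G_\wedge(\langle s_1,s_2\rangle,s)\Rightarrow t[s]=t[s_1]\wedge t[s_2]\big),\]
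and likewise for the other operations. So $\pt(A)$ and $e_A$ are computable from $A$ by Lemmas~\ref{lem:formulas} and~\ref{lem:operations}.

The three claims of Lemma~\ref{lem:functors} now hold for $\BA(\calC)$, because the maps $f^*$, composites of Boolean homomorphisms, and evaluations at points are all Boolean homomorphisms. We define $\psi_A$ and $\kappa_X$ by the same formulas as before.

\begin{lemma}\label{lem:boolspatial}
For $A$ in $\BA(\calC)$, the map $\psi_A$ is a bijective Boolean homomorphism.
\end{lemma}
\begin{proof}
It is a homomorphism because each $p\in\pt(A)$ is one.

For injectivity, regard $A$ as a Boolean ring and let $c\neq 0$. We first find an open ideal $I$ with $c\notin I$. If $A$ is discrete, take $I=\{0\}$. If $A$ is a Stone space, choose $f\in A^*$ with $f(c)\neq f(0)$ and put
\[I=\{a\in A\mid f(x+ya)=f(x)\text{ for all }x,y\in A\}.\]
This set contains $0$, is closed under sums and under multiplication by elements of $A$, and omits $c$. It is open because its complement is a projection of a compact subset of $A^3$.

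The ideal $I+(1+c)A$ is proper, since $1=a+(1+c)y$ with $a\in I$ would give $c=ca\in I$. The quotient by a maximal ideal containing it is a field of idempotents, so it is $2$. The quotient map $p\colon A\to 2$ is constant on the open cosets of $I$, hence continuous, and $p(c)=1$. Thus $\psi_A(c)\neq 0$, and $\psi_A$ is injective.

For surjectivity, let $g\in\pt(A)^*$. The image of $\psi_A$ is a Boolean algebra of continuous maps that separates the points of $\pt(A)$. If $A$ is in $\ODS$, then $\pt(A)$ is compact and Lemma~\ref{lem:stone} puts $g$ in this image. If $A$ is in $\ZCHS$, apply Lemma~\ref{lem:stone} to the finite subsets of $\pt(A)$. It shows that the closed sets $\{a\in A\mid p(a)=g(p)\}$, for $p\in\pt(A)$, have the finite intersection property. By compactness they have a common point $a$, and $\psi_A(a)=g$.
\qed
\end{proof}

\subsection{Equivalence with monad algebras}

\begin{theorem}\label{thm:boolean}
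Theorem~\ref{thm:main} also holds with $\BA(\calC)$ in place of $\Alg(\calC)$. Moreover, $\BA(\calC)$ and $\Alg(\calC)$ are computably isomorphic, by functors that leave the underlying objects and morphisms of $\calC$ unchanged.
\end{theorem}
\begin{proof}
Beyond the computability of $e_A$, the proofs of Lemma~\ref{lem:sober} and Theorem~\ref{thm:main} use only Lemma~\ref{lem:functors} and Theorem~\ref{thm:spatial}, whose Boolean versions we have just proved. This gives the first claim.

Each $X^*$ carries both kinds of structure. A morphism $X^*\to Y^*$ preserves one kind if and only if it preserves the other. Indeed, the functors in a dual equivalence are full, so both conditions say that it equals $f^*$ for some $f\colon Y\to X$.

Given an algebra $A$ of either kind, give it the other kind of structure by transport from $\pt(A)^*$ along $\psi_A$. Explicitly, we set
\[\alpha=\psi_A^{-1}\circ\eta_{\pt(A)}^*\circ\psi_A^{**},\qquad\text{or}\qquad \wedge_A=\psi_A^{-1}\circ\wedge\circ(\psi_A\times\psi_A)\]
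and similarly for the other operations. These morphisms are computable from $A$. If $h\colon A\to B$ preserves the given structures, then $\psi_B\circ h\circ\psi_A^{-1}$ preserves one kind of structure and hence both, so $h$ preserves the transported structures. We thus have computable functors in both directions.

Finally, transport twice, first along $\psi\colon A\to X^*$ and then along $\psi'\colon A\to Y^*$. The map $\psi'\circ\psi^{-1}$ preserves the intermediate kind of structure, hence also the original kind. So $1_A=(\psi')^{-1}\circ(\psi'\circ\psi^{-1})\circ\psi$ is a homomorphism from the original structure to the final one, and the two are equal.
\qed
\end{proof}

By (\ref{eq:restriction}), the Boolean operations obtained from a monad algebra $(A,\alpha)$ are $a\wedge b=\alpha(p\mapsto p(a)\wedge p(b))$ and its analogues. The isomorphism of Theorem~\ref{thm:boolean} is therefore the one constructed in Section~11 of \cite{dB26}.

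\end{document}
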